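\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}

\begin{document}
\title{Simple wavelet sets for rational dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an expansive rational matrix whose characteristic polynomial is not integral. We show that $A$ has a wavelet set that is a finite union of convex sets if and only if a power of $A$ is diagonalizable over $\Q$, or the numerator of $|\det A|-1$ divides the index of $\Z^n$ in one of the lattices $\Z^n+A^*\Z^n+\dots+A^{*J}\Z^n$. This alternative is necessary for every rational matrix. It follows that for $n\geq2$ the real matrices with such wavelet sets are dense among the expansive matrices, but have measure zero.
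\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a real $n\times n$ matrix, $n\geq 2$, that is \textit{expansive}, so that its spectrum lies outside the closed unit disk. A measurable set $W\subset\R^n$ is a \textit{wavelet set} for $A$ when
$$\sum_{k\in\Z^n}\mathbf 1_W(x+k)=1\qquad\text{and}\qquad\sum_{j\in\Z}\mathbf 1_W(A^{*j}x)=1\qquad\text{for a.e. }x,$$
where $A^*$ is the transpose. These two tiling conditions say exactly that the inverse Fourier transform of $\mathbf 1_W$ is an orthonormal wavelet for dilation by $A$. The wavelet set is \textit{simple} if it is a finite union of convex sets.

Dai, Larson and Speegle \cite{dls} proved that every expansive matrix has a wavelet set, and Bownik and Speegle \cite{bs} later settled the existence question for all invertible matrices. Their sets come from infinite processes, and for some time it was expected that even dilation by $2$ in the plane had no simple wavelet set (see \cite{sw}, \cite{besu}). Gabardo and Yu \cite{gy} found one. Merrill then constructed simple wavelet sets for all scalar dilations in the plane \cite{m1} and in $\R^n$ \cite{m3}, and for matrices with a scalar power and large enough singular values \cite{m2}, \cite{m3}. She also found $2\times2$ matrices that have none \cite{m2}. This raised the question of which matrices have simple wavelet sets. The conjecture in \cite{m3} is that, when $|\det A|\neq2$, they are exactly the matrices with a scalar power.

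In this paper we answer the question for all rational matrices that are not similar over $\Q$ to an integer matrix, that is, for those whose characteristic polynomial has a non-integer coefficient. Write $|\det A|=a/b$ in lowest terms, and let
$$N_J=[\Z^n+A^*\Z^n+\dots+A^{*J}\Z^n:\Z^n].$$
Theorem \ref{main} shows that such a matrix has a simple wavelet set if and only if at least one of the following holds:
\begin{enumerate}
\item[(P)] some positive power of $A$ is diagonalizable over $\Q$;
\item[(I)] $a-b$ divides $N_J$ for some $J$.
\end{enumerate}
Condition (P) takes the place of the scalar power in the conjecture, and (I) takes the place of determinant $\pm2$. The answer is thus arithmetic, and it depends on more than the similarity class of $A$. We also show that (P) or (I) is necessary for every rational matrix. This settles all integer matrices that fail (P), and implies that almost every real matrix has no simple wavelet set. We do not decide in general whether the conditions suffice when the characteristic polynomial is integral, and for matrices with irrational entries we give no characterization.

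Section 2 shows that a simple wavelet set yields a polytope satisfying a consistency equation, of the kind used for integer dilations in \cite{bmm}. Section 3 derives (P) or (I) from this equation. The tool is the family of Hadwiger functionals, in the form developed for groups of translations by Grepstad and Lev \cite{gl} and Lev and Liu \cite{ll}. Section 4 goes the other way and solves the equation, but only with a signed sum of polytopes.

Section 5 turns a signed solution into a wavelet set. As in \cite{dls}, \cite{bl} and \cite{m3}, we move pieces far out to form satellites, each of which leaves a small hole near the origin. The notched cubes \cite{ss} used in \cite{m3} to close the last hole are not available for general matrices. We instead borrow the idea of absorption from combinatorics \cite{rrs}: some satellites are put in place before the hole is known, and finitely many exchanges among them then fill it exactly. Section 6 collects the results and gives examples.

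%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Polytopes and the consistency equation}

Throughout, $B=A^*$, $q=|\det A|$, $\Gamma=\Z^n$ and $Q=[0,1]^n$. We ignore null sets and identify a set with its characteristic function. A \textit{polytope} is a finite union of bounded convex polytopes, and $\Pi$ is the additive group of functions that the polytopes generate. For $u\in\Pi$ put $\vol u=\int u$, $Bu(x)=u(B^{-1}x)$ and $\tau_\lambda u(x)=u(x-\lambda)$. For a subgroup $G\subset\R^n$, write $u\sim_Gv$ if $u-v$ is a finite sum of functions $(\tau_\lambda-1)w$ with $\lambda\in G$, $w\in\Pi$. For a lattice $M$, let $\Per_Mu=\sum_{\lambda\in M}\tau_\lambda u$.

The following facts are standard. Compare \cite{ll} for (a) and \cite{gk} for (b).

\begin{lemma}\label{cut}
Let $M,M'$ be commensurable lattices and $u,v\in\Pi$.
\begin{enumerate}
\item[(a)] $u\sim_Mv$ if and only if $\Per_Mu=\Per_Mv$. If also $u,v\geq0$, then $u=\sum S_i$ and $v=\sum(S_i+\lambda_i)$ for finitely many convex polytopes $S_i$ and $\lambda_i\in M$.
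\item[(b)] If $u,v\geq0$ and $u\sim_{M+M'}v$, there is $w\geq0$ in $\Pi$ with $w\sim_Mu$ and $w\sim_{M'}v$.
\item[(c)] If $M\subset M'$, there is $w\sim_{M'}u$, supported in a fundamental domain of $M$, such that $\Per_Mw$ always equals the floor or the ceiling of $\Per_{M'}u/[M':M]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Cut a fundamental parallelotope of the lattice into convex cells such that the given functions are constant on each translate of each cell. Parts (a) and (c) then amount to redistributing finitely many integers among the translates of a cell. For (b), apply (a) to $M+M'$ and move each $S_i$ by the $M$-component of $\lambda_i$.
\end{proof}

A simple wavelet set may reach the origin, and then its dilates need not be locally finite anywhere near a given point. The next lemma shows that this does no harm.

\begin{lemma}\label{scaling}
If $W$ is a simple wavelet set for an expansive real matrix $A$, then $W$ and $E=\bigcup_{j<0}B^jW$ are polytopes. In particular, $(B-1)E=W\sim_\Gamma Q$.
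\end{lemma}
\begin{proof}
Write $W=\bigcup C_i$ with $C_i$ convex of positive measure. The $C_i$ have finite measure, so they lie in a cube $T$. For each of the finitely many $k\in\Gamma\setminus\{0\}$ with $T\cap(T+k)\neq\emptyset$, and all $i,j$, separate $C_i$ from $C_j+k$ by a hyperplane. This gives a half-space containing $C_i$ and, translating back, one containing $C_j$. Replace each $C_i$ by the intersection of $T$ with all its half-spaces. The new union contains $W$ and still packs under $\Gamma$, so it equals $W$. We may thus take the $C_i$ to be closed polytopes. Let $\mathcal H$ be the finite set of their facet hyperplanes.

Let $Z$ be the set of $x\neq0$ each of whose neighborhoods meets infinitely many tiles $B^jW$. It is closed in $\R^n\setminus\{0\}$, and it is null because it misses the interior of every tile. Near $0$ the set $W$ agrees with a finite union $C$ of polyhedral cones, possibly empty. So $x\in Z$ exactly when each neighborhood of $x$ meets $B^jC$ for arbitrarily large $j$. In particular $Z$ is a cone. We claim that if $Z$ contains a relatively open piece of a hyperplane $H$, then $H$ is \textit{periodic}, meaning that $B^pH=H$ for some $p\geq1$.

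By the real Jordan decomposition, $B=Ue^X$, where $U$ and $X$ commute, $X$ has real eigenvalues, and the powers of $U$ have compact closure $\mathcal K$. Fix an open box $O$. By the Tarski--Seidenberg theorem \cite{bcr}, the condition $O\cap e^{tX}C\neq\emptyset$ is a Boolean combination of polynomial inequalities in the entries of $e^{tX}$. A real exponential polynomial has constant sign for large $t$. So the condition holds either for all large $t$ or for no large $t$. Let $Z_0$ be the set of points all of whose box neighborhoods satisfy it for all large $t$. This set is invariant under every $e^{sX}$. Each element of $\mathcal K$ is a limit of $U^{j_i}$ with $j_i\to\infty$, and each such sequence has a convergent subsequence, so $Z=\mathcal KZ_0\setminus\{0\}$.

Hence $Z$ is invariant under the connected group generated by the positive scalars, the $e^{sX}$, and the identity component of $\mathcal K$. This group contains a power of $B$. If it did not preserve $H$, one of its one-parameter subgroups would move some point of the given piece transversally to $H$, and $Z$ would have interior. This proves the claim.

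Away from $0$, the set $E$ is a locally finite union of tiles. So it can jump only across hyperplanes $B^jH$ with $j<0$ and $H\in\mathcal H$. The periodic $H$ contribute finitely many of these. Suppose that $H$ is not periodic and that $E$ jumps across $B^jH$. By the claim, we can choose a point $x\neq 0$ where it jumps that is not in $Z$ and lies on no other dilate of a member of $\mathcal H$. Near $x$, the side not in $E$ is covered by a tile $B^iW$ with $i\geq0$, and $x$ is on the boundary of that tile. Thus $B^{j-i}H\in\mathcal H$. Since $H$ is not periodic, this bounds $j-i$, and hence $j$, from below. So the bounded set $E$ jumps across only finitely many hyperplanes, and is a polytope.
\end{proof}

From now until Section 6, $A$ is rational. Put
$$\Lambda_J=\Gamma+B\Gamma+\dots+B^J\Gamma,\qquad\Lambda=\bigcup_{J\geq0}\Lambda_J.$$
Then $B\Lambda\subset\Lambda$ and $\covol\Lambda_J=1/N_J$. By Lemma \ref{scaling}, a simple wavelet set gives a solution $f\in\Pi$ of the \textit{consistency equation}
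\begin{equation}\label{cons}
(B-1)f\sim_\Lambda Q.
\end{equation}
Every solution has $\vol f=1/(q-1)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Flags and the obstruction}

For $0\leq r<n$, an \textit{$r$-flag} $F$ is a chain of affine subspaces $F_r\subset\dots\subset F_n=\R^n$ with $\dim F_i=i$, together with a choice of positive side of each $F_i$ in $F_{i+1}$. Write $\vec F_i$ for the linear subspace parallel to $F_i$. Given $u\in\Pi$, take its jump across $F_{n-1}$, then the jump of the resulting function across $F_{n-2}$, and so on. This produces a compactly supported polytopal function $\partial_Fu$ on $F_r$, which is just a number if $r=0$. It is nonzero for only finitely many flags.

\begin{theorem}\label{necessary}
If \eqref{cons} has a solution $f\in\Pi$, then {\rm(P)} or {\rm(I)} holds.
\end{theorem}
\begin{proof}
Let $G=\bigcup_{i\geq0}B^{-i}\Lambda$, so that $BG=G\subset\Q^n$. Define the Hadwiger functional
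$$h_F(u)=\sum_{F'}\int_{F'_r}\partial_{F'}u,$$
where $F'$ runs over the distinct translates of $F$ by $G$. It respects $\sim_G$. Also $h_F(Q)=0$, since opposite facets of $Q$ cancel. If $j_F$ is the Jacobian of $B:\vec F_r\to B\vec F_r$, then \eqref{cons} gives
$$h_{BF}(f)=h_{BF}(Bf)=j_F\,h_F(f).$$
Call $F$ \textit{active} if $h_F(f)\neq0$. The active flags form finitely many classes modulo $G$, and $B$ permutes these classes. So there is a $p\geq1$ such that $B^pF$ is a $G$-translate of $F$ for every active $F$. Then $B^p$ preserves $\vec F_r$ and has Jacobian $1$ there. Since $B$ is expansive, every active flag has $r=0$.

\textit{Case 1: there is an active flag.} Let $F$ be any active flag, with $B^pF=F+\lambda$. We first show that the eigenline $\vec F_1$ of $B^p$ is rational. If not, then $\vec F_1\cap G=\{0\}$. For $x\in F_1$, let $F^x$ be the flag obtained by moving $F_0$ to $x$. These flags are pairwise inequivalent modulo $G$, so the set $S$ of $x$ with $F^x$ active is finite. The map $x\mapsto B^px-\lambda$ expands $F_1$ and carries $S$ into itself, so $S$ is the single point $F_0$. But $\sum_xh_{F^x}(f)=0$, because the jumps of a compactly supported step function on a line add up to zero. This is a contradiction.

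Next we show that these lines span $\R^n$. Otherwise they all lie in a linear hyperplane $H$. For each active $F$ consider the largest $i$ with $\vec F_i\subset H$, and choose $F$ so that this $i\geq1$ is as small as possible. Hold the other members of $F$ fixed, and let $F_i$ turn about $F_{i-1}$ inside $F_{i+1}$. The jumps of a function around a small circle linking $F_{i-1}$ add up to zero. So, with suitable choices of sides, the values of $h$ on these flags add up to zero. There is therefore a second active flag $F'$ among them, with $F_i'\neq F_i$. Since $\vec F_{i+1}\cap H=\vec F_i$, we have $\vec F'_i\not\subset H$. This contradicts the choice of $H$ if $i=1$, and the choice of $F$ if $i>1$. Thus $B^p$ has a basis of rational eigenvectors, and (P) holds.

\textit{Case 2: there is no active flag.} Choose a lattice $M=B^{-i}\Lambda_J$ so large that any two flags with $\partial_Ff\neq0$ that are $G$-translates are already $M$-translates. Then the functionals defined with $M$ in place of $G$ also vanish on $f$. It follows that $\Per_Mf$ is constant. This is the criterion of \cite{ll}, and we include the argument for signed $f$.

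If $\Per_Mf$ is not constant, take an $r$-flag with $\partial_F\Per_Mf\neq0$ and $r$ minimal. This function has no jumps, so it is a nonzero constant on $F_r$. It is also the periodization under $M\cap\vec F_r$ of a compactly supported function whose integral is one of the vanishing functionals. Such a periodization cannot be a nonzero constant.

The constant value of $\Per_Mf$ is the integer $\vol f/\covol M=q^iN_J/(q-1)$. Since $a-b$ is prime to $ab$, it divides $N_J$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Signed solutions}

In this section and the next we assume that the characteristic polynomial of $A$ is not integral. Then $B$ preserves no lattice, so $\Lambda$ is not discrete and $N_J\to\infty$. Let
$$\Lambda^\perp=\{k\in\Z^n:k\cdot\lambda\in\Z\text{ for all }\lambda\in\Lambda\},$$
a group invariant under $A$. Call $u\in\Pi$ \textit{uniform} if $\widehat u(k)=\int u(x)e^{-2\pi ik\cdot x}dx$ vanishes on $\Lambda^\perp\setminus\{0\}$. Fundamental domains of lattices in $\Lambda$ are uniform, and $Bu$ is uniform whenever $u$ is.

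\begin{theorem}\label{signed}
If {\rm(P)} or {\rm(I)} holds, then \eqref{cons} has a uniform solution $f\in\Pi$.
\end{theorem}
\begin{proof}
If $a-b$ divides $N_J$, let $f$ be a fundamental parallelotope of $\Lambda_J$ multiplied by the integer $N_J/(q-1)$. Then $(B-1)f$ has volume $1$ and constant periodization under $\Lambda_{J+1}$, so \eqref{cons} holds.

Now assume (P). Choose $C=B^p$ with rational eigenvectors $v_1,\dots,v_n$ and rational eigenvalues $c_1,\dots,c_n>1$. Some eigenvalue of $B$ is not an algebraic integer, so we may suppose that $c_1\notin\Z$. Scale the $v_i$ so that $\Gamma'=\bigoplus\Z v_i$ contains $\Gamma$. Put $R_i=\Z[c_i,c_i^{-1}]$, $R=R_1\cdots R_n$ and $G'=\bigoplus R_iv_i$. By a \textit{box} we mean a product of intervals with rational endpoints in the coordinates given by the $v_i$. Let $Q'$ be the unit box.

\textit{Step 1: we solve $(C-1)f_1\sim_{G'}Q'$.} Let $H_i$ be the group generated by intervals with rational endpoints, modulo $\sim_{R_i}$, with $C$ acting as dilation by $c_i$. It is a direct limit of groups of integer-valued step functions on circles, so it is torsion free, and we regard it as a subgroup of $H_i\otimes\Q$. If $e_i$ is the class of $[0,1]$, then $[0,\rho]$ has class $\rho e_i$ for positive $\rho\in R_i$. Let $H'=H_2\otimes\dots\otimes H_n$ and $H=H_1\otimes H'$, and let $e'=e_2\otimes\dots\otimes e_n$ and $e=e_1\otimes e'$. Taking products of intervals maps $H$ equivariantly to sums of boxes modulo $\sim_{G'}$. So it suffices to show that $e\in(C-1)H$.

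Write $q^p-1=m\epsilon$, where $\epsilon$ is a unit of $R$ and no prime factor of the positive integer $m$ is a unit of $R$. Choose $s\geq1$ with $\rho_i=(c_i^s-1)/m\in R_i$ for all $i$. Then $C^s[0,\frac1m]=[0,\frac1m]+\rho_ie_i$ in $H_i$, so $z_i=e_i-m[0,\frac1m]$ is fixed by $C^s$. Write $z=z_2\otimes\dots\otimes z_n$ as $e'-mr$ with $r\in H'$. Then
$$y:=\epsilon e-(C-1)(e_1\otimes r)=\tfrac1m\,e_1\otimes(c_1Cz-z).$$
The first expression shows that $y\in R_1e_1\otimes H'$, so $y=\rho e_1\otimes w$ with $0<\rho\in R_1$ and $w\in H'$. The second shows that $C^sw=w$. The interval $I=[0,\rho/(c_1^s-1)]$ satisfies $(C^s-1)I=\rho e_1$, and therefore
$$y=(C^s-1)(I\otimes w)\in(C-1)H.$$
Hence $\epsilon e\in(C-1)H$. Also $mRe=(C-1)Re\subset(C-1)H$. Since $R/mR=\Z/m\Z$ and $\epsilon$ is a unit, $1\in\Z\epsilon+mR$. Thus $e\in(C-1)H$.

\textit{Step 2: we pass to $\Gamma$.} The group $G''=\sum_{j\in\Z}C^j\Gamma$ contains $lG'$, where $l=[\Gamma':\Gamma]$, and $\Gamma'$ maps onto $G'/lG'$. So a set $T$ of representatives for $\Gamma'/\Gamma$ meets all cosets of $G''$ in $G'$ equally often. Moreover, $C$ permutes these cosets. Modulo $\sim_{G''}$, the operator $\sum_{t\in T}\tau_t$ therefore commutes with $C$ and annihilates every $u\sim_{G'}0$. It takes $Q'$ to a fundamental domain of $\Gamma$. So $f_2=\sum_{t\in T}\tau_tf_1$ satisfies $(C-1)f_2\sim_{G''}Q$. For large $i$, the function $f_3=C^if_2$ is an integer combination of boxes with $(C-1)f_3\sim_\Lambda C^iQ$.

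\textit{Step 3: $f_3$ is uniform.} Let $0\neq k\in\Lambda^\perp$. The last relation gives $\widehat f_3(k)=q^{pj}\widehat f_3(C^{*j}k)$ for all $j\geq0$. The vectors $C^{*j}k$ are integral. So the exponentials in the Fourier transform of a box, evaluated at these vectors, are roots of unity of bounded order. Since $v_l\cdot C^{*j}k=c_l^j\,v_l\cdot k$ for each $l$, we obtain
$$\widehat f_3(k)=\sigma_j\prod_{l:\,v_l\cdot k=0}c_l^j,$$
where $\sigma_j$ takes only finitely many values. The numbers $c_1^j\,v_1\cdot k$ have bounded denominators and $c_1\notin\Z$, so $v_1\cdot k=0$. The product thus tends to infinity, which forces $\widehat f_3(k)=0$.

Finally, $f=\sum_{j=0}^{p-1}B^jf_3-\sum_{j=0}^{pi-1}B^jQ$ is a uniform solution of \eqref{cons}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Satellites that fill the last hole}

We need three lemmas. The first provides translations that a very small satellite can carry out. Note that $[\Lambda:c\Lambda]$ is finite for each integer $c\geq1$, since $\Lambda\subset\Q^n$. So is $[\Lambda:B^i\Lambda]$, since $\Lambda=\Lambda_{i-1}+B^i\Lambda$.

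\begin{lemma}\label{padic}
There is an integer $c\geq1$ such that each element of $\Lambda^\circ=\Gamma+c\Lambda$ lies in $\Gamma+B^\nu\Gamma$ for all large $\nu$.
\end{lemma}
\begin{proof}
Membership in a lattice can be tested in $\Q_p^n$, one prime at a time. If $p$ divides no denominator of an entry of $B$, then $\Lambda\subset\Z_p^n$. For each of the remaining primes, split $\Q_p^n=E\oplus E'$ into invariant subspaces on which the eigenvalues of $B$ have absolute value $>1$ and $\leq1$ respectively. The positive powers of $B$ are bounded on $E'$, so $c\Lambda\subset E+\Z_p^n$ if $c$ is divisible by a large power of $p$. Since $B^{-\nu}\to0$ on $E$, each vector of $E$ lies in $B^\nu\Z_p^n$ for all large $\nu$.
\end{proof}

The second lemma measures the size of a function modulo $\Lambda$. For $u\in\Pi$, let $\bar u(x)$ be the average of $\Per_\Gamma u$ over the coset $x+\overline\Lambda/\Gamma$ of the torus. Put
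$$\|u\|=\|\bar u\|_\infty,\qquad\omega(u)=\|\bar u-\vol u\|_\infty.$$
Both are seminorms that respect $\sim_\Lambda$, and $\omega(u)\leq\|u\|$ when $u\geq0$. The Fourier coefficients of $\bar u$ are the $\widehat u(k)$ with $k\in\Lambda^\perp$, so $\omega(u)=0$ exactly when $u$ is uniform.

\begin{lemma}\label{size}
Let $u\in\Pi$.
\begin{enumerate}
\item[(a)] $N_J^{-1}\Per_{\Lambda_J}u\to\bar u$ in $L^\infty$ as $J\to\infty$.
\item[(b)] If $M\subset\Lambda$ is a lattice, then $\omega(u)\leq\covol M\cdot(\max\Per_Mu-\min\Per_Mu)$.
\item[(c)] There is $\beta<1$, depending only on $B$, such that $\|B^{-1}u\|\leq\beta\|u\|$ whenever $u\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V\neq\{0\}$ be the identity component of $\overline\Lambda$. Then $BV=V$, the group $\Lambda\cap V$ is dense in $V$, and $\Lambda/(\Lambda\cap V)$ is a lattice in $\R^n/V$. With Lebesgue measure on $V$ suitably normalized,
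$$\bar u(x)=\sum_{\gamma\in\Lambda/(\Lambda\cap V)}\int_Vu(x+\gamma+v)\,dv.$$
For large $J$, the function $N_J^{-1}\Per_{\Lambda_J}u$ is obtained by replacing the integrals with Riemann sums over $\Lambda_J\cap V$. The covering radii of these lattices tend to $0$, so the Riemann sums converge uniformly over all convex subsets of a fixed ball. This proves (a). For (b), both $\bar u(x)$ and $\vol u$ are averages of $\covol M\cdot\Per_Mu$. For (c), substitute $B^{-1}u$ in the displayed formula and take $\beta=|\det B|_V|^{-1}$. Since $\gamma\mapsto B\gamma$ is injective on $\Lambda/(\Lambda\cap V)$, we get $\overline{B^{-1}u}(x)\leq\beta\,\bar u(Bx)$.
\end{proof}

The third lemma replaces $\Lambda$ by a lattice that can be fixed in advance, while increasing multiplicities by only a bounded factor.

\begin{lemma}\label{route}
There is an integer $\kappa\geq1$, depending only on $B$, such that the following holds for all large $d$ and all integers $t\geq1$. Let $L=\Lambda_d$ and $L'=\Lambda_{d+1}\cap\Lambda^\circ$. Suppose that $g,\delta\in\Pi$ satisfy
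$$\Per_L|g|\leq t,\qquad\Per_L|\delta|\leq t,\qquad(B-1)g\sim_\Lambda\delta.$$
Then there are $w_+,w_-\geq0$ in $\Pi$ with $\Per_L(w_++w_-)\leq\kappa t$ and
$$(B-1)w_++(B^{-1}-1)w_-\sim_{L'}\delta.$$
\end{lemma}
\begin{proof}
Say that $u$ is $O(t)$ if $\Per_L|u|$ is at most $t$ times a constant depending only on $B$. This property is preserved by translations and by $B^{\pm1}$, because
$$[L+BL:L]\leq N_1\qquad\text{and}\qquad[L+B^{-1}L:L]\leq[\Gamma+B^{-1}\Gamma:\Gamma].$$

\textit{Step 1: from $\Lambda$ to $L$.} Write $\delta-(B-1)g=v_1-v_2$, where $v_i\geq0$ and $\Per_Lv_i\leq t'$ for an integer $t'$ that is a bounded multiple of $t$. Fix $s$ with $q^s>4$, and assume that $d\geq s$. We will find $w_1,w_2\geq0$ with $\Per_Lw_i\leq t'$ and
\begin{equation}\label{descent}
v_1-v_2\sim_L(B^s-1)(w_1-w_2).
\end{equation}

By Lemma \ref{cut}(a), there is a $J$ such that $(v_1,v_2)$ is a finite sum of pairs $(S,S+\lambda)$ with $\lambda\in\Lambda_J$. If $\lambda\neq0$, write $\lambda=l+B^s\lambda'$ with $l\in\Lambda_{s-1}\subset L$ and $\lambda'\in\Lambda_{J-s}$, where $\Lambda_i=\{0\}$ for $i<0$. For any $k\in L$, we may give this pair the \textit{child}
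$$(S',S'+\lambda'),\qquad S'=B^{-s}(S+l+k).$$
We allow $S$ to be subdivided first, with a different $k$ for each piece. Applying $B^s$ to the child recovers the parent up to translations in $L$. Repeat the process on the children. After finitely many generations every vector is $0$. Let $w_1$ and $w_2$ be the sums of the first and of the second members of all descendants. Then \eqref{descent} follows by telescoping.

It remains to choose the vectors $k$ so that $\Per_Lw_i\leq t'$. We treat the pairs one at a time, after cutting each $S$ into pieces that pack under $L+B^sL$. Suppose the bound holds for the sums $w_1,w_2$ built so far, and regard these functions as multisets of points. Let
$$\alpha=[L:L\cap B^sL]\qquad\text{and}\qquad\alpha'=[L+B^sL:L]=\alpha/q^s.$$
Fix $x\in S$. As $k$ runs over $L/(L\cap B^sL)$, the point $B^{-s}(x+l+k)$ runs over $\alpha$ distinct cosets of $L$. Any point of $w_1$ in one of these cosets has its parent in $x+L+B^sL$. That set contains at most $2t'\alpha'$ points of $v_1+w_1$, and each point has at most one child. So at most $2\alpha'$ of the $\alpha$ cosets already hold $t'$ points of $w_1$. The same count applies to $w_2$ and the points $B^{-s}(x+\lambda+k)$.

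Since $4\alpha'<\alpha$, some $k$ leaves room in both. Partition $S$ according to the first such $k$ in a fixed list of representatives. The pieces are polytopes. Distinct points of $S$ do not compete for a coset, because $S$ packs under $L+B^sL$. This proves \eqref{descent}. Hence $\delta\sim_L(B-1)g_1$ for some $g_1$ that is $O(t)$.

\textit{Step 2: from $L$ to $L'$.} Choose $j_0$ such that $\Lambda_{j_0}$ contains a set $T$ of representatives for $\Lambda/\Lambda^\circ$, and assume that $d\geq j_0$. Then $L\subset T+L'$. Apply Lemma \ref{cut}(a) to the positive and negative parts of $\delta-(B-1)g_1$. This gives
$$\delta-(B-1)g_1\sim_{L'}\sum_{\lambda\in T}(\tau_\lambda-1)y_\lambda,$$
with each $y_\lambda$ being $O(t)$. Writing $\lambda=\sum_{j\leq j_0}B^jk_j$ with $k_j\in\Gamma$, we can split the right side into a bounded number of terms $(\tau_{B^jk}-1)y$, where $k\in\Gamma$, $j\leq j_0$ and $y$ is $O(t)$. Now
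$$(\tau_{B^jk}-1)y\sim_\Gamma(B^j-1)(\tau_k-1)B^{-j}y,$$
and $\Gamma\subset L'$. So $\delta\sim_{L'}(B-1)g_2$ for some $g_2$ that is $O(t)$. Take $w_+=\max(g_2,0)$ and $w_-=B\max(-g_2,0)$.
\end{proof}

\begin{theorem}\label{absorb}
Let $A$ be an expansive rational matrix whose characteristic polynomial is not integral. If \eqref{cons} has a uniform solution $f\in\Pi$, then $A$ has a wavelet set that is a polytope bounded away from the origin.
\end{theorem}
\begin{proof}
Take a norm in which $B^{-1}$ is a strict contraction, and approximate its unit ball by a convex polytope $K$ with $K\subset\operatorname{int}BK$. Then $\Omega=BK\setminus K$ tiles under dilation. Fix infinitely many disjoint balls inside $\Omega$. For each such ball $O$, the dilates $B^iO$, $i\geq1$, contain arbitrarily large balls. So any bounded set can be translated into one of them by a vector from any prescribed coset of a lattice. We call this \textit{making the set a satellite}, and use a new ball $O$ each time. Any family of satellites then packs under dilation.

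\textit{Step 1: constants.} Let $c,\beta,\kappa$ be as in the three lemmas, and put $\kappa_1=(\kappa+1)c^nqN_1$. Choose $i_0$ with $\kappa_1\sum_{j>i_0}\beta^j<\frac14$, and put $t=[\Lambda:B^{i_0}\Lambda]$. Then choose $d$ so large that Lemma \ref{route} applies and $\eta=t/N_d$ satisfies $\kappa_1\eta<1$. With $L,L'$ as in that lemma, let
$$L_0=cB\Lambda_{d-1},\qquad L_1=L_0\cap B^{i_0}\Lambda.$$
Then $L_0\subset L$, and $L_0$, $BL_0$, $B^{-1}L_0$ all lie in $L'$. Also $[L_0:L_1]\leq t$ and $\covol L_0\leq c^nqN_1/N_d$.

\textit{Step 2: the satellite $U$.} Let $u$ be a fundamental parallelotope of $L_1$, multiplied by an integer chosen so that
$$\kappa t\leq\Per_{L_0}u\leq(\kappa+1)t.$$
Then $\vol u\leq\kappa_1\eta<1$. So $\Per_{L_1+\Gamma}u$ is an integer constant smaller than $[L_1+\Gamma:\Gamma]$. Let $\Delta$ be a small cube centered at $0$ that packs under $L$. Each coset of $L_1+\Gamma\subset L$ meets $\Delta$ at most once. Hence $u$ is equivalent under $L_1+\Gamma$ to a subset of $Q\setminus(\Delta+\Gamma)$. By Lemma \ref{cut}(b), there is a polytope $U\sim_{L_1}u$ that packs under $\Gamma$ and misses $\Delta+\Gamma$. Make $U$ a satellite, using a vector of $L_1\cap\Gamma$.

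For $j\leq i_0$, the set $B^{-j}U$ has constant periodization under $B^{-j}L_1\subset\Lambda$. By Lemma \ref{size},
\begin{equation}\label{estU}
\sum_{j\geq1}\omega(B^{-j}U)\leq\kappa_1\eta\sum_{j>i_0}\beta^j<\frac\eta4.
\end{equation}

\textit{Step 3: the satellite $F_0$.} Choose $i_1\geq1$ with $\sum_{j>i_1}\beta^j<\eta/8$. Let $L_2=B^{i_1}\Lambda_J$, with $J$ so large that $\covol L_2<\eta/(8i_1)$ and $L_1\subset L_2+\Gamma$. The inclusion is possible by Lemma \ref{padic}, since $L_1\subset c\Lambda$. The set $Q\setminus(U+\Gamma)$ then has constant periodization under $L_2+\Gamma$. By Lemma \ref{cut}(c) and (b), it is $\Gamma$-equivalent to a polytope $F_0$ for which $\Per_{L_2}F_0$ takes at most two consecutive values. Make $F_0$ a satellite, using a vector of $L_2\cap\Gamma$. Applying Lemma \ref{size}(b) for $j\leq i_1$ and (c) for $j>i_1$ gives
\begin{equation}\label{estF}
\sum_{j\geq1}\omega(B^{-j}F_0)<\frac\eta4.
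\end{equation}

\textit{Step 4: the small satellites.} Let $\mathcal G$ be the finite set of pairs $\gamma=(e,\theta)$ with $e=\pm1$, $\theta\in L'$, and $|\theta|$ at most the diameter of $U\cup BU\cup B^{-1}U\cup\Delta$. Choose distinct large integers $\nu_\gamma$, $\gamma\in\mathcal G$. The sets $B^{-\nu_\gamma}U$ are then disjoint subsets of $\Delta$, bounded away from $0$. By Lemma \ref{padic}, there are $k_\gamma\in\Gamma$ with
\begin{equation}\label{kg}
B^{\nu_\gamma+e}k_\gamma\equiv\theta\pmod\Gamma.
\end{equation}
The solutions $k_\gamma$ fill a coset of a lattice, so we can choose them to make each
$$Z_\gamma=B^{-\nu_\gamma}U+k_\gamma$$
a satellite. Next choose $r$ so large that $\Omega'=B^{-r}\Omega$ lies in $\Delta$ and misses all the $B^{-\nu_\gamma}U$. Let $Y=\Omega'\cup\bigcup_\gamma B^{-\nu_\gamma}U$ and $F=F_0\setminus(Y+\Gamma)$. The sets $\Omega'$, $U$, $F$ and $Z_\gamma$ together tile under $\Gamma$.

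\textit{Step 5: the hole.} Each of the satellites $Z=U,F,Z_\gamma$ has a dilate $B^{-s(Z)}Z$ inside $\Omega'$, and these dilates are disjoint. Let $\delta$ be their union, and put
$$W_0=(\Omega'\setminus\delta)\cup U\cup F\cup\bigcup_\gamma Z_\gamma.$$
Then $W_0$ tiles under dilation, and $W_0\sim_\Gamma Q-\delta$. Moreover $W_0=(B-1)E_0$, where
$$E_0=B^{-r}K+\sum_Z\ \sum_{j=1}^{s(Z)}B^{-j}Z.$$
By Lemma \ref{size}(c), the quantities $\|B^{-r}K\|$, $\sum_\gamma\|Z_\gamma\|$ and $\|F_0-F\|=\|Y\|$ tend to $0$ as $r$ and the $\nu_\gamma$ grow, and so does $\vol\delta$. In view of \eqref{estU}, \eqref{estF} and Lemma \ref{size}(c), we may therefore assume that
$$\omega(E_0)<\tfrac34\eta\qquad\text{and}\qquad\vol\delta<\tfrac14(q-1)\eta.$$

By \eqref{cons}, $(B-1)(f-E_0)\sim_\Lambda\delta$. In particular $\vol(f-E_0)=\vol\delta/(q-1)$. Since $f$ is uniform, it follows that $\|f-E_0\|<\eta$. By Lemma \ref{size}(a), for large $J$ we have
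$$|\Per_{\Lambda_J}(f-E_0)|\leq\eta N_J=t[\Lambda_J:L].$$
Lemma \ref{cut}(c) gives $g\sim_\Lambda f-E_0$ with $\Per_L|g|\leq t$. Then $(B-1)g\sim_\Lambda\delta$, and $\delta\subset\Delta$ packs under $L$. Let $w_\pm$ be as in Lemma \ref{route}.

\textit{Step 6: filling the hole.} We have $\Per_{L_0}(w_++w_-)\leq\kappa t\leq\Per_{L_0}U$. So there are disjoint polytopes $U_+,U_-\subset U$ with $U_\pm\sim_{L_0}w_\pm$. Since $L_0$ and $B^{\pm1}L_0$ lie in $L'$,
$$BU_++B^{-1}U_-\sim_{L'}U_++U_-+\delta.$$
By Lemma \ref{cut}(a), we can cut $U_+\cup U_-$ into disjoint polytopes $U_\gamma$, $\gamma=(e,\theta)\in\mathcal G$, such that
\begin{equation}\label{exact}
\sum_\gamma(B^eU_\gamma+\theta)=\sum_\gamma U_\gamma+\delta,
\end{equation}
where $B^eU_\gamma+\theta$ denotes the translated set.

For each $\gamma$ we make two exchanges in $W_0$. Replace $U_\gamma$ by $B^{-\nu_\gamma}U_\gamma$, and replace the subset $Z'_\gamma=B^{-\nu_\gamma}U_\gamma+k_\gamma$ of $Z_\gamma$ by $B^{\nu_\gamma+e}Z'_\gamma$. We have replaced disjoint subsets of $W_0$ by dilates of themselves, so the resulting polytope $W$ still tiles under dilation. Modulo $\Gamma$, the added set $B^{-\nu_\gamma}U_\gamma$ cancels the removed set $Z'_\gamma$. By \eqref{kg}, $B^{\nu_\gamma+e}Z'_\gamma\sim_\Gamma B^eU_\gamma+\theta$. So \eqref{exact} gives $W\sim_\Gamma W_0+\delta\sim_\Gamma Q$, and $W$ tiles under translation as well.
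\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Matrices with simple wavelet sets}

\begin{theorem}\label{main}
Let $A$ be an expansive rational $n\times n$ matrix, $n\geq2$.
\begin{enumerate}
\item[(a)] If $A$ has a simple wavelet set, then {\rm(P)} or {\rm(I)} holds.
\item[(b)] If the characteristic polynomial of $A$ is not integral, then the converse is true, and the wavelet set can be taken to be a polytope bounded away from the origin.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) is Lemma \ref{scaling} with Theorem \ref{necessary}. Part (b) is Theorem \ref{signed} with Theorem \ref{absorb}.
\end{proof}

\begin{remark}\label{check}
It is enough to test (I) with $J=a-b$. Indeed, for each prime $p$, the $p$-part of $N_J$ increases strictly with $J$ until it becomes constant. Also, (I) holds whenever $a-b$ divides the denominator of an entry of $A$, since that denominator divides $N_1$.
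\end{remark}

\begin{corollary}\label{integer}
An expansive integer matrix that fails {\rm(P)} has a simple wavelet set if and only if its determinant is $\pm2$.
\end{corollary}
\begin{proof}
Here $N_J=1$, so (I) says that $q=2$. When $q=2$, the known construction of scaling sets \cite{gh}, \cite{sp} can be run with polytopes. Start with a small polytope neighborhood $K_0$ of $0$ such that $K_0\subset BK_0$. Choose a polytope $K_{j+1}$ between $K_j$ and $BK_j$ that contains exactly one point of each coset of $\Gamma$ meeting $BK_j$. Then $K_j+\Gamma\supset B^jK_0$, so $K_j$ tiles under $\Gamma$ for large $j$. Its dilate $BK_j$ covers exactly twice, and $BK_j\setminus K_j$ is a wavelet set.
\end{proof}

If the eigenvalues of $A$ all have the same modulus, or its characteristic polynomial is irreducible over $\Q$, then (P) says that a power of $A$ is scalar. The necessity half of the conjecture in \cite{m3} is therefore true for all integer matrices of these two kinds.

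The rational case also determines what happens for a typical real matrix.

\begin{theorem}\label{generic}
Let $n\geq2$. The matrices that have simple wavelet sets are dense among the expansive real $n\times n$ matrices. However, no expansive matrix with algebraically independent entries has one, so they form a set of measure zero.
\end{theorem}
\begin{proof}
Take an expansive rational matrix with no zero entry and with $|\det|=a/b$. Add $(2(a-b))^{-m}$ times its first column to its second. The determinant is unchanged. For large $m$, the trace is not an integer and $a-b$ divides the denominator of an entry. Density now follows from Theorem \ref{main}(b) and Remark \ref{check}.

For the second statement, let $\mathcal S_m$ be the set of real matrices $B$, with entries bounded by $m$, such that $\Per_\Gamma(B-1)E=1$ for some sum $E$ of at most $m$ simplices in $[-m,m]^n$. By the Tarski--Seidenberg theorem, $\mathcal S_m$ is a semialgebraic set defined over $\Q$. If $A$ has a simple wavelet set, then $A^*$ lies in some $\mathcal S_m$ by Lemma \ref{scaling}. If its entries are also algebraically independent, it is an interior point of $\mathcal S_m$. By Theorem \ref{necessary}, it therefore suffices to show that each nonempty open set $\mathcal O$ of expansive matrices contains a rational matrix that fails both (P) and (I).

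Let $p_0$ be a common multiple of the orders of all roots of unity of degree at most $n!$. Shrink $\mathcal O$ so that, on it, $q-1$ is never an integer power of $2$ and $B^{p_0}$ has distinct eigenvalues. Matrices over $\Z[\frac12]$ with a prescribed reduction modulo $3$ are dense. So $\mathcal O$ contains one whose characteristic polynomial is irreducible modulo $3$. Its indices $N_J$ are powers of $2$ while $a-b$ is not, so (I) fails. If (P) held, irreducibility would make the ratios of the eigenvalues roots of unity, and $B^{p_0}$ would have a repeated eigenvalue.
\end{proof}

The examples below show how sensitive the answer is to arithmetic.

\begin{example}
For $t\in\Q$, let
$$A_t=\begin{pmatrix}3/2&t\\0&3/2\end{pmatrix}.$$
Here $a-b=5$, and (P) holds only for $t=0$. For $J\geq1$, the $5$-part of $N_J$ is the $5$-part of the denominator of $t$. So for $t\neq0$, the matrix $A_t$ has a simple wavelet set exactly when $5$ divides the denominator of $t$. All these matrices are similar over $\Q$.
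\end{example}

\begin{example}
Each of the matrices
$$\frac15\begin{pmatrix}11&-23\\23&11\end{pmatrix},\qquad\frac15\begin{pmatrix}6&-8\\8&6\end{pmatrix}$$
is a multiple of a rotation through an irrational multiple of $\pi$, so both fail (P). In each case the $N_J$ are unbounded powers of $5$. The first has determinant $26$, so $a-b=25$ and it has a simple wavelet set. The second has determinant $4$, so $a-b=3$ and it has none.
\end{example}

\begin{example}
Every expansive diagonal rational matrix with a non-integer entry, such as $\operatorname{diag}(2,\frac32)$, has a simple wavelet set. The matrix $\operatorname{diag}(2,3)$ also satisfies (P). But here $\Lambda=\Gamma$ is discrete, so there is no room for the satellite $U$ of Theorem \ref{absorb}. We do not know whether this matrix has a simple wavelet set.
\end{example}

\end{document}
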